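\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Groups in two orthogonal sorts: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group interpretable in the disjoint union of two structures $Z$ and $R$. Berarducci and Mamino proved that if $Z$ is superstable of finite and definable Lascar rank, then $G$ has a definable $Z$-internal normal subgroup with $R$-internal quotient. We give a short combinatorial proof which works for every stable $Z$. The only fact taken from stability theory is that Shelah's $2$-rank is finite.
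\end{abstract}

\maketitle

\section{Introduction}

This note concerns the model theory of group extensions, and gives a new proof of the main theorem of \cite{BM}. The reader needs only the basic language of definable sets and imaginaries, for which we refer to \cite{TZ}.

We write $(Z,R)$ for the disjoint union of two structures $Z$ and $R$: it has two sorts, and no symbol of its language involves both. A group definable in $(Z,R)^{eq}$ can mix the two sorts in a non-trivial way.

\begin{example}
Let $Z=(\mathbb Z,+)$ and $R=(\mathbb R,+,<)$. Addition with carry makes $\mathbb Z\times[0,1)$ into a definable group isomorphic to $(\mathbb R,+)$. It is a non-split extension of the circle group, which lives in $R$, by the group $\mathbb Z$, which lives in $Z$.
\end{example}

Universal covers of Lie groups definable in o-minimal expansions of the real field give further examples \cite[\S 8]{HPP}. One may ask whether every group definable in $(Z,R)^{eq}$ is an extension of this kind. The answer is no if both sorts are copies of $(\mathbb R,+,<)$ \cite[Example 1.2]{BM}. Berarducci and Mamino showed that it is yes if $Z$ is superstable of finite SU-rank and the SU-rank is definable \cite[Theorem 7.1]{BM}. Since superstable structures are stable, their theorem is contained in the following.

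\begin{theorem*}[See \ref{main}]
Suppose that $Z$ is stable and $R$ is any structure. Every group $G$ definable in $(Z,R)^{eq}$ has a definable normal subgroup $\Gamma$ such that $\Gamma$ is $Z$-internal and $G/\Gamma$ is $R$-internal.
\end{theorem*}

We know of two earlier proofs of the theorem of Berarducci and Mamino. The original one analyzes the imaginaries of $(Z,R)$ in order to transfer the SU-rank to $(Z,R)^{eq}$. It then uses additivity of the rank, non-forking extensions and finite satisfiability to construct $\Gamma$ and compute its dimension. The second is due to Wagner \cite[Theorem 7.1 and Corollary 7.2]{W}. He treats simple $Z$, and obtains a subgroup which is type-definable in general and definable when $Z$ is supersimple. His proof develops local simplicity theory for hyperdefinable sets, takes the stabilizer of a type, and makes it normal by a version of Schlichting's theorem.

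Our proof does not cover unstable simple structures. On the other hand it needs no forking, no Lascar rank, no analysis of imaginaries and no saturated model. It rests on two observations.

The first is that normality can be ignored. If $H$ is a definable subgroup and the coset space $G/H$ is $R$-internal, then orthogonality alone shows that the quotient of $G$ by the normal core of $H$ is $R$-internal.

The second is that a suitable $H$ can be written down using a single local rank. The group $G$ is the union of a definable family of $Z$-internal sets, which we call slices. Let $\F$ be the family of their left translates and let $\rk$ be the $2$-rank relative to $\F$. For an appropriate integer $d$ and an appropriate definable subset $A$ of a slice, we take
\[
H=\{g\in G : (\forall F\in\F)\ \big(\rk(gA\cap F)\ge d\iff \rk(A\cap F)\ge d\big)\}.
\]
That $G/H$ is $R$-internal then follows from the pigeonhole principle.

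Several ingredients come from earlier work. The rank, and its use to define local types, are Shelah's \cite[Chapter II]{Sh}. The group $H$ is in effect the stabilizer of a local type of maximal rank, as in the local stable group theory of Hrushovski and Pillay \cite[\S 5]{HP}; see \cite{MPW,CP} for related uses of local stability in the study of approximate subgroups. Passing through a stabilizer is also Wagner's strategy, and the idea of comparing translates at ``most'' points is already in \cite{BM}. Lemma \ref{finite} is \cite[Lemma 2.2]{BM}, and the argument for Lemma \ref{slices}(2) occurs in the proof of \cite[Proposition 3.2]{BEM}. We prove both, so that Fact \ref{shelah} is the only result on which the proof relies.

In \S\ref{orth} we collect what is needed about orthogonality, including the first observation. In \S\ref{rank} we introduce the rank and bound it on the slices. The theorem is proved in \S\ref{mainsec}, and in \S\ref{cor} we draw two consequences.

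\section{Internal sets and slices}\label{orth}

In this section $Z$ and $R$ are arbitrary. ``Definable'' means definable with parameters in $(Z,R)^{eq}$. We assume that each sort has at least two elements, since otherwise the theorem holds with $\Gamma=G$ or $\Gamma=1$.

A \emph{rectangle} is a set $U\times V$, where $U\subseteq Z^m$ is definable in the structure $Z$ and $V\subseteq R^n$ is definable in the structure $R$. Finite unions of rectangles are closed under boolean operations and projections. So, by induction on formulas, every definable subset of $Z^m\times R^n$ is a finite union of rectangles.

A definable set is \emph{$Z$-internal} if it is empty or the image of some $Z^k$ under a definable map. Finite sets are $Z$-internal, and $Z$-internality passes to definable subsets, definable images and finite cartesian products. In particular, if $B$ and $C$ are $Z$-internal subsets of a definable group, then so are $BC$ and $B^{-1}$. The same applies to $R$.

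\begin{lemma}\label{finite}
A definable family $(T_b)_{b\in B}$ of subsets of a set $T$ has only finitely many distinct members if $B$ is internal to one sort and $T$ is internal to the other.
\end{lemma}

\begin{proof}
We may assume that $B$ and $T$ are non-empty and, by symmetry, that there are definable surjections $f\colon Z^k\to B$ and $h\colon R^l\to T$. The set $\{(z,r): h(r)\in T_{f(z)}\}$ is a finite union of rectangles, so it has finitely many distinct fibers over $Z^k$. These fibers are the sets $h^{-1}(T_b)$, and $h^{-1}(T_b)$ determines $T_b$.
\end{proof}

\begin{definition}
A \emph{presentation} of a definable set $Q$ is a definable surjection $\pi\colon Z^m\times R^n\to Q$. Its \emph{slices} are the $Z$-internal sets $\pi(Z^m\times\{s\})$, for $s\in R^n$.
\end{definition}

Every non-empty definable set $Q$ has a presentation. Indeed $Q$ is a definable image of a definable subset of some $Z^m\times R^n$, and we can send the remaining points to a fixed element of $Q$.

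\begin{lemma}\label{slices}
Let $\pi\colon Z^m\times R^n\to Q$ be a presentation.
\begin{enumerate}
\item Every $Z$-internal subset of $Q$ is covered by finitely many slices.
\item If all the slices are finite, then $Q$ is $R$-internal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B\subseteq Q$ be $Z$-internal. For $b\in B$ let $T_b$ be the non-empty set of those $s\in R^n$ whose slice contains $b$. By Lemma \ref{finite} there are finitely many sets $T_b$. Choose a point in each of them. The corresponding slices cover $B$.

(2) For $s\in R^n$ let $E_s$ be the equivalence relation $\pi(z,s)=\pi(z',s)$ on $Z^m$. Each $E_s$ has finitely many classes, and by Lemma \ref{finite} there are finitely many relations $E_s$. So some finite $C\subseteq Z^m$ meets every class of every $E_s$. Then $Q=\pi(C\times R^n)$, which is $R$-internal.
\end{proof}

If $H$ is a definable subgroup of a definable group $G$, we regard the set $G/H$ of left cosets as a definable set in the usual way. A presentation of $G$ induces a presentation of $G/H$, whose slices are the images of the slices of $G$. So Lemma \ref{slices}(2) says that \emph{$G/H$ is $R$-internal as soon as each slice of $G$ meets only finitely many left cosets of $H$}.

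\begin{lemma}\label{core}
Let $H$ be a definable subgroup of a definable group $G$, and let $\Gamma=\bigcap_{g\in G}gHg^{-1}$. If $G/H$ is $R$-internal, then so is $G/\Gamma$.
\end{lemma}

\begin{proof}
The subgroup $\Gamma$ is definable, and it is the kernel of the action of $G$ on $G/H$. Let $T_g\subseteq (G/H)^2$ be the graph of the permutation induced by $g$, so that $T_g=T_{g'}$ if and only if $g\Gamma=g'\Gamma$. Fix a presentation of $G$. By Lemma \ref{finite}, only finitely many sets $T_g$ occur as $g$ ranges over a slice. Thus each slice meets finitely many cosets of $\Gamma$, and Lemma \ref{slices}(2) applies.
\end{proof}

\section{Rank of subsets of a group}\label{rank}

\begin{definition}
Let $\F$ be a family of subsets of a set $\Omega$. For $A\subseteq\Omega$ we define inductively:
\begin{itemize}
\item $\rk_\F(A)\ge 0$ if $A\neq\emptyset$;
\item $\rk_\F(A)\ge k+1$ if there is $F\in\F$ such that $\rk_\F(A\cap F)\ge k$ and $\rk_\F(A\setminus F)\ge k$.
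\end{itemize}
The \emph{$2$-rank} $\rk_\F(A)\in\mathbb N\cup\{\infty\}$ of a non-empty set $A$ is the supremum of these $k$, and $\rk_\F(\emptyset)=-1$.
\end{definition}

The following is one of the standard equivalent definitions of stability, namely that no formula has the binary tree property.

\begin{fact}[{\cite[Theorem II.2.2]{Sh}, \cite[Theorem 8.2.3]{TZ}}]\label{shelah}
If $Z$ is stable and $\E$ is a family of subsets of $Z^m$ uniformly definable in $Z$, then $\rk_\E(Z^m)$ is finite.
\end{fact}

From now on $G$ is a definable group with a fixed presentation $\pi\colon Z^m\times R^n\to G$. We put
\[
X_s=\pi(Z^m\times\{s\}),\qquad \F=\{gX_s: g\in G,\ s\in R^n\},\qquad \rk=\rk_\F .
\]

\begin{lemma}\label{basic}
For subsets of $G$ we have:
\begin{enumerate}
\item (Monotonicity) If $A\subseteq B$, then $\rk(A)\le\rk(B)$.
\item (Invariance) $\rk(gA)=\rk(A)$ for all $g\in G$.
\item (Definability) If $(A_t)_{t\in T}$ is a definable family and $k\in\mathbb N$, then the set $\{t\in T:\rk(A_t)\ge k\}$ is definable.
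\end{enumerate}
\end{lemma}

\begin{proof}
Each part follows by induction on the $k$ in the definition of the rank. For (2) use that $\F$ is closed under left translation. For (3) apply the inductive hypothesis to the families $A_t\cap gX_s$ and $A_t\setminus gX_s$, indexed by $(t,g,s)$, and then quantify over $g$ and $s$.
\end{proof}

The next lemma is the only place where stability is used.

\begin{lemma}\label{bound}
If $Z$ is stable, there is $N\in\mathbb N$ such that $\rk(X_s)\le N$ for all $s\in R^n$.
\end{lemma}

\begin{proof}
Let $\pi_s\colon Z^m\to G$ be the map $z\mapsto\pi(z,s)$. Write the definable set
\[
\{(z,w,s,t,u)\in (Z^m)^2\times (R^n)^3 : \pi(z,s)\in\pi(w,t)X_u\}
\]
as a union of rectangles $U_i\times V_i$, for $i=1,\dots,e$. Let $\E$ consist of the sets
\[
\bigcup_{i\in I}\{z\in Z^m:(z,w)\in U_i\},\qquad w\in Z^m,\quad I\subseteq\{1,\dots,e\}.
\]
Coding $I$ by a tuple from $Z$, we see that $\E$ is uniformly definable in $Z$. So $N=\rk_\E(Z^m)$ is finite by Fact \ref{shelah}.

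Every $F\in\F$ has the form $\pi(w,t)X_u$, so $\pi_s^{-1}(F)\in\E$ for all $s$. Moreover, for $Y\subseteq Z^m$,
\[
\pi_s(Y)\cap F=\pi_s\big(Y\cap\pi_s^{-1}(F)\big),\qquad
\pi_s(Y)\setminus F=\pi_s\big(Y\setminus\pi_s^{-1}(F)\big).
\]
By induction on $k$ it follows that $\rk(\pi_s(Y))\ge k$ implies $\rk_\E(Y)\ge k$. Taking $Y=Z^m$ gives $\rk(X_s)\le N$.
\end{proof}

\section{Main theorem}\label{mainsec}

\begin{theorem}\label{main}
Suppose that $Z$ is stable and $R$ is any structure. Every group $G$ definable in $(Z,R)^{eq}$ has a definable normal subgroup $\Gamma$ such that $\Gamma$ is $Z$-internal and $G/\Gamma$ is $R$-internal.
\end{theorem}

\begin{proof}
We keep the notation of \S\ref{rank}. Let $d$ be the least integer such that every slice is a finite union of definable sets of rank at most $d$. It exists by Lemma \ref{bound}, and $d\ge0$ because slices are non-empty.

Call a subset of $G$ \emph{small} if it is covered by finitely many definable sets of rank less than $d$. Small sets are closed under subsets, finite unions and left translations. Call a definable subset of $G$ a \emph{block} if it has rank at most $d$ and is not small. Left translates of blocks are blocks. By the minimality of $d$, some slice $X$ is not small. Since $X$ is a finite union of definable sets of rank at most $d$, it contains a block $A$. We fix $X$ and $A$.

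Let $C$ be any block and let $F\in\F$. Since $\rk(C)\le d$, one of the sets $C\cap F$ and $C\setminus F$ has rank less than $d$, and hence is small. The other is then not small, so it has rank at least $d$. Therefore
\[
\rk(C\cap F)\ge d\iff C\cap F\text{ is not small}\iff C\setminus F\text{ is small}.
\]
Let $p(C)$ be the set of all $F\in\F$ satisfying these conditions, that is, the members of $\F$ containing most of $C$. We have:
\begin{enumerate}
\item[(a)] $p(gC)=\{gF:F\in p(C)\}$ for all $g\in G$.
\item[(b)] If $C$ and $C'$ are blocks and $C\cap C'$ is not small, then $p(C)=p(C')$.
\end{enumerate}
Point (a) is the invariance of the rank. For (b), suppose that $F\in p(C)\setminus p(C')$. Then $C\cap C'$ is contained in the small set $(C\setminus F)\cup(C'\cap F)$, a contradiction.

Now define
\[
H=\{g\in G: p(gA)=p(A)\}.
\]
By (a), $H$ is the stabilizer of $p(A)$ for the action of $G$ on the subsets of $\F$. So $H$ is a subgroup, and $gH=g'H$ if and only if $p(gA)=p(g'A)$.

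\begin{claim}
$H$ is definable and $Z$-internal.
\end{claim}

An element $g$ is in $H$ if and only if, for all $h\in G$ and $s\in R^n$,
\[
\rk(gA\cap hX_s)\ge d\iff\rk(A\cap hX_s)\ge d.
\]
This is a definable condition by Lemma \ref{basic}(3). Next, $X\in p(A)$ because $A\subseteq X$. So if $g\in H$, then $X\in p(gA)$, and in particular $gA\cap X\ne\emptyset$. Thus $H$ is contained in the $Z$-internal set $XA^{-1}$, and the claim follows.

\begin{claim}
$G/H$ is $R$-internal.
\end{claim}

Let $B$ be a slice. The set $BA$ is $Z$-internal, so by Lemma \ref{slices}(1) it is covered by finitely many slices. Hence it is covered by definable sets $C_1,\dots,C_l$ of rank at most $d$. For $b\in B$, the block $bA$ is contained in $C_1\cup\dots\cup C_l$, so $bA\cap C_i$ is not small for some $i$. Then $C_i$ is a block, and $p(bA)=p(C_i)$ by (b). Thus $p(bA)$ takes at most $l$ values for $b\in B$, which means that $B$ meets at most $l$ left cosets of $H$. The claim follows from Lemma \ref{slices}(2).

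\medskip
Finally let $\Gamma=\bigcap_{g\in G}gHg^{-1}$. This is a definable normal subgroup of $G$. It is $Z$-internal because it is contained in $H$, and $G/\Gamma$ is $R$-internal by Lemma \ref{core}.
\end{proof}

\section{Corollaries}\label{cor}

The subgroup $\Gamma$ depends on the choices made in the proof, but only up to finite index, as was shown in greater generality in \cite{W}.

\begin{corollary}
If $\Gamma$ and $\Gamma'$ both satisfy the conclusion of Theorem \ref{main}, then $\Gamma\cap\Gamma'$ has finite index in each of them.
\end{corollary}

\begin{proof}
Apply Lemma \ref{finite} to the family of singletons $\{g\Gamma'\}\subseteq G/\Gamma'$, indexed by $g\in\Gamma$. This shows that $\Gamma$ meets finitely many cosets of $\Gamma'$. The other half is symmetric.
\end{proof}

Without any assumption on $Z$, the bound in Lemma \ref{bound} characterizes the groups for which the theorem holds.

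\begin{corollary}
Let $Z$ and $R$ be arbitrary, and let $G$ be a group definable in $(Z,R)^{eq}$. The following are equivalent:
\begin{enumerate}
\item $G$ has a definable $Z$-internal normal subgroup $\Gamma$ with $G/\Gamma$ $R$-internal.
\item For some presentation of $G$, the ranks of the slices have a finite upper bound.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem \ref{main} shows that (2) implies (1). Assume (1), and let $\pi\colon Z^m\times R^n\to G$ be any presentation. We argue as in \cite[Lemma 8.1]{BM}. By Lemma \ref{finite}, the sets $\pi(\{z\}\times R^n)$ have finitely many distinct images in $G/\Gamma$. So $G=Y\Gamma$, where $Y=\pi(C\times R^n)$ for some finite $C\subseteq Z^m$. Choose definable surjections $\gamma\colon Z^k\to\Gamma$ and $y\colon R^l\to Y$. Then $(z,s)\mapsto y(s)\gamma(z)$ is a presentation of $G$ whose slices are cosets of $\Gamma$. Two translates of slices are now equal or disjoint, so every slice has rank $0$.
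\end{proof}

\begin{remark}
In \cite[\S 9]{BM} the main theorem is used to show that, for o-minimal $R$, every group definable in $(Z,R)$ is a topological cover of a group definable in $R$. The rest of that argument makes no assumption on $Z$. By Theorem \ref{main}, this application therefore extends to every stable $Z$.
\end{remark}

\end{document}
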